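# Optimal broadband ground state laser cooling with swept electromagnetically induced transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser pulse is derived which cools any number of vibrational modes of an ion crystal, with frequencies anywhere in a band $[a,b]$, to a mean phonon number of at most about $L\Gamma/4\pi\Delta_0$. Here $L=\ln[(a+b)^2/4ab]$, $\Gamma$ is the linewidth, and $\Delta_0\gg\Gamma$ sets the detuning. The pulse needs two light fields on a Zeeman-split dipole transition, with the ion at a node of one of them. Stationary dark-state schemes with one excited level cannot get below $\sinh^2(L/8)$ across the band. A causality bound shows that, for large $\Delta_0$, the pulse reaches the best trade-off between cooling and heating open to any dark-state protocol, whatever its level structure and time dependence. The results are theoretical and hold in the Lamb-Dicke regime below saturation.

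---

Trapped-ion quantum processors use the collective vibrations of an ion crystal to entangle their qubits [1], and the gates work well only if all the vibrational modes involved are cold [2]. Cooling with electromagnetically induced transparency (EIT) [3] has become a standard way to meet this need. In its first demonstration, Roos *et al.* cooled two modes of a $^{40}$Ca$^+$ ion, at 1.62 and 3.3 MHz, simultaneously to ground state probabilities of 58% and 74% [4]. The method has since been applied to long strings [5,6], planar crystals [7] and three-dimensional crystals of a thousand ions [8], whose modes fill wide frequency bands.

The final temperature is set by absorption on the blue motional sideband. This absorption can be cancelled with a further level [9], with a microwave field [10], or by placing the ion at a node of the cooling laser [11,12]. The node scheme was recently realized by Xing *et al.*, who measured $\bar n=0.050$ for the targeted mode at 4.45 MHz and $\bar n=0.8$ at 1.18 MHz [13]. In each case the cancellation holds at one frequency. Wider spectra have been addressed with pulse sequences, a second bright resonance [14], or several probe tones [8,15]. To our knowledge, the best possible performance over a whole band has not been determined. In this Letter we give a pulse that suppresses the blue sidebands of all modes at once. We prove that it surpasses every stationary dark-state scheme with one excited level and every sequence of conventional EIT pulses, and that it is asymptotically optimal among all dark-state protocols.

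We use the levels of Ref. [4], the Zeeman states $|{\rm S},\pm\rangle$ and $|{\rm P},\pm\rangle$ of the ${\rm S}_{1/2}\to{\rm P}_{1/2}$ transition, in the geometry of Refs. [11–13]. A $\sigma^+$ coupling laser, with Rabi frequency $\Omega_\sigma$ and detuning $\Delta_\sigma$, drives $|{\rm S},-\rangle\to|{\rm P},+\rangle$. The cooling laser is a weak $\pi$-polarized standing wave, with antinode Rabi frequency $\Omega_\pi$ and detuning $\Delta_\pi$. An ion at rest at its node is pumped into the dark state $|{\rm S},+\rangle$. Reaching the fourth level $|{\rm P},-\rangle$ takes two sideband transitions, so this level drops out at leading order. As in Ref. [4], we neglect the weak decay to ${\rm D}_{3/2}$.

To lowest order in the Lamb-Dicke parameter $\eta$, a mode of frequency $\omega$ obeys [3,16,17]

$$
\frac{d}{dt}\langle n\rangle=-(A_--A_+)\langle n\rangle+A_+,\qquad A_\mp=A_0\,r(\pm\omega), \tag{1}
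$$

where $A_0=\eta^2\Omega_\pi^2/\Gamma$ is the sideband scattering rate on resonance. For fixed laser parameters the absorption profile is

$$
r(\nu)=\frac{\Gamma^2}{\Gamma^2+4F(\nu)^2},\qquad
F(\nu)=\nu+\Delta_\pi-\frac{\Omega_\sigma^2}{4(\nu+\Delta_\pi-\Delta_\sigma)}. \tag{2}
$$

For periodic driving, $r$ denotes the period average. We characterize a protocol on the band $0<a\le\omega\le b$ by

$$
h=\max_\omega r(-\omega),\qquad w=\min_\omega r(\omega)-h,\qquad n_*=h/w . \tag{3}
$$

If $w>0$, every mode in the band is cooled at a rate of at least $wA_0$, and its steady state satisfies $\bar n(\omega)=A_+/(A_--A_+)\le n_*$.

The principle of the pulse is to move the bright resonance, $F=0$, across the red sidebands $[a,b]$ while the transparency window stays locked to the blue sidebands $[-b,-a]$. This is achieved by

$$
\begin{aligned}
\Delta_\pi&=\Delta_0\tanh(s/2),\\
\Omega_\sigma&=\sqrt{2\Delta_0(b-a)}\;{\rm sech}(s/2),\\
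\Delta_\pi-\Delta_\sigma&=\tfrac12(a+b)-\tfrac12(b-a)\tanh(s/2),
\end{aligned} \tag{4}
$$

with $\Omega_\pi$ constant. The sech/tanh shape is familiar from adiabatic population inversion [18], although no inversion takes place here. Define

$$
u(\omega)=\ln\frac{\omega+b}{\omega+a},\qquad L=u(a)-u(b)=\ln\frac{(a+b)^2}{4ab}.
$$

The parameter $s$ runs back and forth at constant speed between $u(b)-\epsilon$ and $u(a)+\epsilon$. The overshoot $\epsilon$ is chosen such that $\Delta_0\tanh(\epsilon/2)\ge b$. We take the limit of a slow sweep, in which $r$ is the average of Eq. (2) over $s$ [19].

To evaluate the pulse, put $\tau=\tanh(s/2)$ and $y=(2\nu+a+b)/(b-a)$. Inserting Eq. (4) into Eq. (2) gives

$$
F(\nu)=\nu+\Delta_0\,\frac{\tau y-1}{y-\tau}. \tag{5}
$$

On the blue sidebands $|y|\le1$, so that $(\tau y-1)^2-(y-\tau)^2=(1-\tau^2)(1-y^2)\ge0$. Therefore $|F|\ge\Delta_0-b$ for every mode at every instant, and

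$$
h\le\frac{\Gamma^2}{4(\Delta_0-b)^2}. \tag{6}
$$

On the red sidebands $y=\coth[u(\omega)/2]$, and Eq. (5) becomes $F=\omega+\Delta_0\tanh\{[s-u(\omega)]/2\}$. Thus $0<\partial F/\partial s\le\Delta_0/2$. Changing the integration variable from $s$ to $F$ gives

$$
r(\omega)\ge\frac{\Gamma}{\Delta_0}\,\frac{\varphi(v)+\varphi(v')}{L+2\epsilon},\qquad
\varphi(v)=\arctan\frac{2[\Delta_0\tanh(v/2)-b]}{\Gamma},
$$

where $v$ and $v'$ are the distances from $u(\omega)$ to the two turning points. They satisfy $v,v'\ge\epsilon$ and $v+v'=L+2\epsilon$. Since $\varphi$ is concave for $v\ge\epsilon$, the sum is smallest at the band edges, and

$$
w+h\ge\frac{\Gamma}{\Delta_0}\,\frac{\varphi(\epsilon)+\varphi(L+\epsilon)}{L+2\epsilon}. \tag{7}
$$

For $\epsilon=\sqrt{\Gamma/\Delta_0}$ and large $\Delta_0$, both angles approach $\pi/2$. Up to relative corrections of order $\sqrt{\Gamma/\Delta_0}$, we obtain

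$$
w\ge\frac{\pi\Gamma}{L\Delta_0},\qquad
\bar n(\omega)\le n_*\le\frac{L\,\Gamma}{4\pi\Delta_0}\quad\text{for all }\omega\in[a,b]. \tag{8}
$$

This cooling limit does not depend on the number of modes. It grows only logarithmically with $b/a$, and it vanishes as $\Delta_0\to\infty$.

Stationary schemes, in contrast, have a floor that no detuning or intensity removes. Consider a dark-state scheme with one excited level and any number of stable levels, which may be coupled among themselves, as in the ideal models of Refs. [3,6,9–12]. We show that

$$
\max_\omega\bar n(\omega)\ge\sinh^2(L/8). \tag{9}
$$

Eliminating the stable levels gives Eq. (2) with $F(\nu)=\nu+\Delta-\sum_k g_k^2/(\nu-z_k)$ and real $g_k$, $z_k$. This function increases between its poles. Its zeros and poles therefore alternate on the real line, which we close to a circle through the pole at infinity. Suppose that $A_+/A_-\le\rho^2<1$ throughout the band. Then $F$ has no pole in $[a,b]$ and no zero in $[-b,-a]$, and

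$$
\rho\ge\left|\frac{F(\omega)}{F(-\omega)}\right|=\frac{\prod_{\rm zeros}q(x)}{\prod_{\rm poles}q(x)},\qquad q(x)=\left|\frac{\omega-x}{\omega+x}\right| .
$$

Along each of the two arcs from $\omega$ to $-\omega$, $q$ increases. A pole followed by a zero on such an arc thus contributes a factor of at least one, and we drop all these pairs. Something must remain, because $\rho<1$. By alternation, what remains is the zero $x_0$ adjacent to $\omega$ and the pole $x_1$ adjacent to $-\omega$. Both are the same for all $\omega$ in the band, because $[a,b]$ lies between consecutive poles and $[-b,-a]$ between consecutive zeros. Hence

$$
\rho\ge\frac{q(x_0)}{q(x_1)}\ge q(|x_0|)\,q(|x_1|)=\tanh\frac{|\ln Y|}{2},\qquad
Y(\omega)=\frac{\omega+|x_0x_1|/\omega}{|x_0|+|x_1|},
$$

where $x_1=\infty$ is understood as a limit. Direct substitution gives $Y(a)+Y(b)=2e^{L/2}\,Y(\sqrt{ab})$. So $\ln Y$ varies by at least $L/2$ over the band, and $|\ln Y|\ge L/4$ somewhere. It follows that $\rho\ge\tanh(L/8)$, the value known from Zolotarev's problem of degree two [20]. With $\bar n=\rho^2/(1-\rho^2)$, this is Eq. (9).

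Sequences of running-wave EIT pulses escape this floor, but they remain inferior to the sweep. Let each pulse be long enough to count as stationary and have a blue detuning $\Delta\ge b$. Then $F(\nu)=\nu+\Delta-\Omega^2/4\nu$ with $\Omega^2=\Omega_\sigma^2+\Omega_\pi^2$ [3], and $F_b\equiv F(-b)>0$. With $k(\omega)=b/[\omega(\omega+b)]$ one finds $k\,(F_b-F)\le\Omega^2/4\omega^2\le dF/d\omega$. Moreover, $r(\omega)>r(-b)$ only where $|F|<F_b$. Writing $\gamma=\Gamma/2$, we have for each pulse

$$
\int_a^b k\,[r(\omega)-r(-b)]\,d\omega\le\int_{-F_b}^{F_b}\frac{\gamma^2(F_b+F)\,dF}{(F^2+\gamma^2)(F_b^2+\gamma^2)}\le\pi\sqrt{r(-b)} .
$$

We average over the sequence, weighting each pulse by its duration times its $A_0$. Concavity of the square root and $\int_a^bk\,d\omega=u(a)$ give $w\,u(a)\le\pi\sqrt h$, or

$$
n_*\ge w\,[u(a)/\pi]^2 . \tag{10}
$$

The sweep has $n_*/w\le(L/2\pi)^2$ asymptotically, by Eq. (8). At equal $w$ it is better by at least $[2u(a)/L]^2$. This factor always exceeds 4, and it is about 45 for the band of Ref. [4].

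We now show that further levels, further tones or faster modulation cannot improve on the sweep. By a *dark-state protocol* we mean the following. The atom has finitely many stable and excited levels, and every excited level decays at a rate of at least $\Gamma$. It is driven by arbitrary piecewise continuous optical and radiofrequency fields, periodic in a rotating frame with any period. At rest it settles into a periodic, non-absorbing state $|D(t)\rangle$. To first order, the motion couples this state only to excited levels: the interaction maps $|D(t)\rangle$ to $(c+c^\dagger)|f(t)\rangle$, where $c$ annihilates a phonon and $|f\rangle$ lies in the excited manifold.

We set $A_0=4\overline{\langle f|f\rangle}/\Gamma$, where the bar denotes the period average. This agrees with the definition of $A_0$ above. Every such protocol with $w>0$ satisfies

$$
wL\le2\pi\sqrt h,\qquad\text{that is,}\qquad n_*\ge w\,(L/2\pi)^2 . \tag{11}
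$$

This is a bound of the Bode-Fano type, based on causality and passivity [21]. Its proof has three steps.

(i) We first express $r$ through an analytic function. Let $H(t)$ be the Hamiltonian of the atom at rest and $\hat\Gamma$ its decay matrix, with $\hbar=1$. The first-order amplitude of the sideband at $\nu$ is $e^{-i\nu t}|\chi(t)\rangle$, where $\chi$ is the periodic solution of

$$
\big[i\partial_t+\nu-H(t)+i\hat\Gamma/2\big]\,|\chi\rangle=|f\rangle .
$$

The scattering rate is $A_0r(\nu)=\overline{\langle\chi|\hat\Gamma|\chi\rangle}$. Define $Z(\nu)=(i\Gamma/2)\,\overline{\langle f|\chi\rangle}\big/\overline{\langle f|f\rangle}$, which is meromorphic in $\nu$ by Floquet theory. Multiplying the equation by $\langle\chi|$, averaging, and taking the imaginary part gives

$$
A_0\,{\rm Re}\,Z=\overline{\langle\chi|\hat\Gamma|\chi\rangle}+2\,{\rm Im}\,\nu\;\overline{\langle\chi|\chi\rangle}.
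$$

Since $f$ lies in the excited manifold, the Cauchy-Schwarz inequality yields $\overline{\langle\chi|\hat\Gamma|\chi\rangle}\ge\Gamma\,\big|\overline{\langle f|\chi\rangle}\big|^2\big/\overline{\langle f|f\rangle}=A_0|Z|^2$. Therefore

$$
{\rm Re}\,Z\ge|Z|^2\qquad({\rm Im}\,\nu\ge0). \tag{12}
$$

In particular $|Z|\le1$, so $Z$ has no poles in the closed upper half plane. On the real axis $r={\rm Re}\,Z$.

(ii) Suppose that Eq. (11) fails. We can then choose $h'>h$ and $w'$ with $h'+w'<h+w$ and $w'L>2\pi\sqrt{h'}$. Consider the comparison function

$$
Z_0(\nu)=h'-\frac{iw'}{\pi}\left[\log\frac{\nu-b}{\nu-a}-\frac12\ln\frac ba\right],
$$

with the argument of the logarithm between $0$ and $\pi$. Its real part is $h'+w'$ on $(a,b)$ and $h'$ on the rest of the real axis. Its imaginary part is at least $w'L/2\pi$ for $\nu\le-b$, for $\nu>b$ and at infinity. It is at most $-w'L/2\pi$ for $-a\le\nu<a$. It tends to $+\infty$ at $b$ and to $-\infty$ at $a$.

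(iii) We follow $E=Z-Z_0$ counterclockwise around a large half disc in the upper half plane, with small indentations above $a$ and $b$. We start just left of $b$, where ${\rm Re}\,E>0$ and $\arg E\in(-\pi/2,\pi/2)$.

- From there, via the large arc, to $-b$, we have ${\rm Im}\,Z_0>\sqrt{{\rm Re}\,Z_0}$. By Eq. (12), $Z$ cannot equal $Z_0$ or lie vertically above it. So $\arg E$ stays in $(-3\pi/2,\pi/2)$.
- On $[-b,-a]$, ${\rm Re}\,E\le h-h'<0$. So $\arg E\in(-3\pi/2,-\pi/2)$.
- From $-a$ to just right of $a$, we have ${\rm Im}\,Z_0<-\sqrt{{\rm Re}\,Z_0}$. Now $Z$ cannot equal $Z_0$ or lie vertically below it. So $\arg E$ stays in $(-5\pi/2,-\pi/2)$.
- On the remaining part of $(a,b)$, ${\rm Re}\,E>0$. So $\arg E\in(-5\pi/2,-3\pi/2)$.

The winding number of $E$ is therefore $-1$. For an analytic function it counts the enclosed zeros and cannot be negative. This proves Eq. (11). Together with Eq. (8), it shows that the infimum of $n_*/w$ over all dark-state protocols is exactly $(L/2\pi)^2$, and that the sweep approaches it as $\Delta_0\to\infty$.

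The quantity $n_*$ combines the largest heating rate with the smallest cooling rate, and these may belong to different modes. Using the actual extremes $n=\max_\omega\bar n(\omega)$ and $\tilde w=\min_\omega[r(\omega)-r(-\omega)]$ instead gains at most a factor of four:

$$
\liminf_{n\to0}\;n/\tilde w\ge(L/4\pi)^2 . \tag{13}
$$

To see this, take a sequence of protocols with $n\to0$ and $\tilde w\ge\lambda n$ for a fixed $\lambda>0$. On the band, $r(\omega)\ge\lambda n$ and $|Z(-\omega)|^2\le r(-\omega)\le n\,r(\omega)$. Put $N=\max\{n,|Z(ib)|\}$. Along a subsequence, $N/n\to\theta\in[1,\infty]$ and $Z/N\to Z_\infty$, and $r\,d\nu/N$ tends to the spectral measure $\mu$ of $Z_\infty$ [22]. Since $r(-\omega)\le n\,r(\omega)$, this measure vanishes on $(-b,-a)$. Hence $Z_\infty(-\omega)=iX(\omega)$ with $X$ real and analytic on $(a,b)$.

Weak lower semicontinuity gives $\theta X^2d\omega\le d\mu$ there. If $\theta$ were infinite, $X$ and thus $Z_\infty$ would vanish identically, although $|Z_\infty(ib)|=1$. So $\theta$ is finite, and we may normalize with $N=n$ instead. Then $d\mu\ge V\,d\omega$ with $V=\max\{\lambda,X^2\}$, and the spectral representation gives $X'(\omega)\ge\pi^{-1}\int_a^bV(x)(x+\omega)^{-2}dx$. Dividing by $V$ and integrating,

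$$
\frac4{\sqrt\lambda}=\int_{-\infty}^{\infty}\frac{dX}{\max\{\lambda,X^2\}}\ge\frac1\pi\int_a^b\!\!\int_a^b\frac{V(x)}{V(\omega)}\,\frac{dx\,d\omega}{(x+\omega)^2}\ge\frac L\pi .
$$

The last step follows by symmetrizing in $x$ and $\omega$. Thus $\lambda\le(4\pi/L)^2$, which is Eq. (13).

The gain is already substantial at finite detuning. Table I evaluates the closed formulas for three bands. The first is that of Ref. [13], and it contains all the modes of Ref. [4]. For this band $\Delta_\pi/2\pi$ runs from 207 to 491 MHz and $\Omega_\sigma/2\pi$ from about 88 to 79 MHz. The predicted ground state probability exceeds 99.8% for every mode.

**Table I.** Phonon numbers in units of $10^{-3}$, for $\Gamma=2\pi\times20$ MHz, $\Delta_0=50\,\Gamma$ and $\epsilon=0.07$. The last three columns are lower bounds on $n_*$. Equations (10) and (11) are taken at the listed $w$. Equation (9) holds at any $w$.

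| Band (MHz) | Sweep, $w$ | Sweep, $n_*$, Eqs. (6), (7) | Stationary, Eq. (9) | Running-wave sequences, Eq. (10) | Any protocol, Eq. (11) |
|---|---|---|---|---|---|
| 1.18–5.27 | ≥ 0.084 | ≤ 1.2 | ≥ 4.1 | ≥ 8.6 | ≥ 0.56 |
| 0.5–5 | ≥ 0.044 | ≤ 2.3 | ≥ 19 | ≥ 12 | ≥ 1.3 |
| 0.1–3 | ≥ 0.025 | ≤ 4.0 | ≥ 69 | ≥ 19 | ≥ 2.7 |

A rough estimate indicates that the slow-sweep and weak-coupling limits are compatible with useful cooling times. In the first band the bright resonance is narrowest near $a$, where its width is $\Gamma'=\Gamma/F'(a)\approx2\pi\times0.15$ MHz. With 100 $\mu$s per pass, the resonance takes about $6/\Gamma'$ to move by its own width. The time constant of 250 $\mu$s measured in Ref. [4] would require $A_0\approx\Gamma'/20$, or $\Omega_\pi\approx2\pi\times4$ MHz for $\eta=0.1$.

These results have definite limits. They omit higher orders in $\eta$ and strong spin-motion coupling [23]. They also omit polarization errors, residual light at the node and trap heating, which currently restrict the node scheme to the $10^{-2}$ level [13] and would have to be reduced to reach the values in Table I. The bounds refer to a whole band, so a few isolated modes may be served better by individual dark resonances. For a band as narrow as that of Ref. [4], the floor of Eq. (9) is only $2.5\times10^{-4}$, and sweeping adds little to a stationary node scheme. Methods that couple the motion directly to a transition between stable levels, such as sideband cooling on a narrow line or the scheme of Ref. [24], lie outside the class considered. So do schemes with carrier scattering [15]. Where that scattering only adds a common diffusion term to $A_\pm$, however, it raises $h$ at fixed $w$, and Eq. (11) still holds.

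In conclusion, a swept EIT pulse on a Zeeman-split dipole transition cools an arbitrarily dense mode spectrum to a phonon number that falls inversely with the detuning and rises only logarithmically with the ratio of the band edges. It removes the floor of the stationary schemes and asymptotically saturates a bound valid for all dark-state protocols. The pulse depends only on the two band edges, so no individual mode frequency needs to be known. This should make it useful for large crystals and for atom arrays with inhomogeneous trap frequencies.

---

[1] J. I. Cirac and P. Zoller, Phys. Rev. Lett. **74**, 4091 (1995).

[2] D. J. Wineland *et al.*, J. Res. Natl. Inst. Stand. Technol. **103**, 259 (1998).

[3] G. Morigi, J. Eschner, and C. H. Keitel, Phys. Rev. Lett. **85**, 4458 (2000).

[4] C. F. Roos, D. Leibfried, A. Mundt, F. Schmidt-Kaler, J. Eschner, and R. Blatt, Phys. Rev. Lett. **85**, 5547 (2000).

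[5] R. Lechner *et al.*, Phys. Rev. A **93**, 053401 (2016).

[6] L. Feng *et al.*, Phys. Rev. Lett. **125**, 053001 (2020).

[7] E. Jordan *et al.*, Phys. Rev. Lett. **122**, 053603 (2019).

[8] Y. Li *et al.*, arXiv:2610.17583.

[9] J. Evers and C. H. Keitel, Europhys. Lett. **68**, 370 (2004).

[10] Y. Lu *et al.*, arXiv:1507.02500.

[11] S. Zhang, C.-W. Wu, and P.-X. Chen, Phys. Rev. A **85**, 053420 (2012).

[12] Z. Xing and K. K. Mehta, arXiv:2411.08844.

[13] Z. Xing *et al.*, arXiv:2512.10900.

[14] N. Scharnhorst *et al.*, arXiv:1711.00732.

[15] J. Zhang *et al.*, arXiv:2112.01028. For a spectrally spread drive in optomechanical cooling, see L. Banniard *et al.*, arXiv:2406.00546.

[16] J. I. Cirac, R. Blatt, P. Zoller, and W. D. Phillips, Phys. Rev. A **46**, 2668 (1992).

[17] Here $\eta\neq0$ includes the amplitude of the illuminated ion in the mode, projected on the field gradient. For several ions at nodes the values of $\eta^2$ add. The mode frequencies are assumed distinct, and the drive period is assumed generic, so that no harmonic equals a mode frequency or a sum or difference of two of them.

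[18] L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, New York, 1975); M. S. Silver, R. I. Joseph, and D. I. Hoult, Phys. Rev. A **31**, 2753 (1985).

[19] Since $\Omega_\sigma\ne0$, both dressed states formed from $|{\rm S},-\rangle$ and $|{\rm P},+\rangle$ decay at a rate bounded away from zero along the sweep. A bounded linear system whose frozen eigenvalues are uniformly damped is exponentially stable if it varies slowly enough: C. A. Desoer, IEEE Trans. Autom. Control **14**, 780 (1969). The difference between the periodic sideband amplitude and its instantaneous steady state obeys this system with a source of order $1/T$, where $T$ is the duration of one pass. The error in $r$ is therefore $O(1/T)$, uniformly on both bands.

[20] E. L. Wachspress, J. Soc. Ind. Appl. Math. **10**, 339 (1962).

[21] R. M. Fano, J. Franklin Inst. **249**, 57 (1950). For related bandwidth bounds on passive media, see M. Gustafsson and D. Sjöberg, New J. Phys. **12**, 043046 (2010), and M. Cassier and G. W. Milton, arXiv:1610.08592.

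[22] An analytic function with nonnegative real part in the upper half plane has the form $i\alpha-i\beta\nu+(i\pi)^{-1}\int[(x-\nu)^{-1}-x(1+x^2)^{-1}]\,d\mu(x)$, with $\alpha$ real, $\beta\ge0$ and $\mu\ge0$. See W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, Berlin, 1974). A sequence of such functions that is bounded at one point is uniformly $O[(1+|\nu|^2)/{\rm Im}\,\nu]$. A subsequence then converges locally uniformly, and its boundary values converge as distributions.

[23] M. M. Khan *et al.*, arXiv:2601.09180.

[24] J. Cerrillo, A. Retzker, and M. B. Plenio, Phys. Rev. Lett. **104**, 043003 (2010).
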